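\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Cob{\mathrm{Cob}}
\def\id{\mathrm{id}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{quest}[theo]{Question}
\newtheorem{rem}[theo]{Remark}

\title{Skein spaces are not functorial under cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no functor on the category of $4$-dimensional cobordisms, monoidal or not, has the skein spaces of closed $3$-manifolds as its values. This answers a question of Carrega. The obstruction is a general dichotomy: a functor to finite dimensional vector spaces either sees only the Euler characteristic and the signature of a cobordism, or its dimension grows at least like $2^k$ when $k$ copies of $S^1\times S^2$ are added to a suitable $3$-manifold. The base $2$ is optimal.
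\end{abstract}

\maketitle

\section{Introduction}

The \emph{skein space} $K(M)$ of an oriented $3$-manifold $M$ is the $\Q(A)$-vector space spanned by the framed links in $M$ modulo the Kauffman bracket relations. Carrega \cite{Ca} found $9$ generators of $K(T^3)$, Gilmer \cite{Gi} proved that they are independent, and Gunningham, Jordan and Safronov \cite{GJS} proved that $K(M)$ has finite dimension for every closed $M$. By now there are effective generating sets \cite{BD}, upper and lower bounds on the dimension \cite{Be, De}, and an identification of a completion of $K(M)$ with the degree zero part of a Floer homology \cite{GS}.

A finite dimensional vector space attached to each closed $3$-manifold looks like the state space of a $4$-dimensional field theory, and skein modules are such state spaces in Walker's framework \cite{Wa} when the colors are finite in number. The last of the four general problems that open Carrega's paper is the following one, which we read for closed $3$-manifolds and $4$-dimensional cobordisms.

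\begin{quest}[\cite{Ca}]\label{q:functor}
Are skein spaces, or skein modules, the values of a functor on a cobordism category?
\end{quest}

The question does not ask for a monoidal functor, and this matters: Heegaard Floer homology is useful as a functor on connected manifolds, with no axiom on disjoint unions. We therefore take the category $\Cob$ of \emph{connected} closed oriented $3$-manifolds and connected cobordisms. We require no compatibility with links, with diffeomorphisms or with connected sums. Even so, the answer is no.

\begin{theo}\label{theo:no}
There is no functor $F$ from $\Cob$ to $\Q(A)$-vector spaces such that $F(M)\cong K(M)$ for every $M$. The same holds for skein modules over $\Z[A^{\pm1}]$, and over any field in which $A$ is not a root of unity.
\end{theo}

This follows from a theorem about all functors on $\Cob$. Write $M_k$ for the connected sum of $M$ with $k$ copies of $S^1\times S^2$.

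\begin{theo}\label{theo:dichotomy}
Let $F$ be a functor from $\Cob$ to finite dimensional vector spaces over any field, and let $m$ be the minimum of $\dim F$. For every $M$ and every $k\geq 0$,
$$
\dim F(M_k)\;\geq\; 2^k\,\bigl(\dim F(M)-m\bigr)+m .
$$
If $\dim F$ is constant, then for every cobordism $W:M\to M'$ the map $F(W)$ is invertible and depends only on $M$, $M'$, the Euler characteristic $\chi(W)$ and the signature $\sigma(W)$.
\end{theo}

Since $K(M_k)\cong K(M)$, the failure in Theorem~\ref{theo:no} cannot be repaired by a small change. A functor whose dimension is bounded by any function of $\dim K$ sees only $\chi$ and $\sigma$. A functor whose values contain the skein spaces must be exponentially larger than they are on some connected sums (Corollary~\ref{cor:approx}).

The closest earlier results concern monoidal theories. The comparison of the two fillings $S^1\times B^3$ and $B^2\times S^2$ of $S^1\times S^2$ is used in Reutter's proof that semisimple theories are stable diffeomorphism invariants \cite{Re}. Together with the invertibility criterion of Schommer-Pries \cite{SP}, this makes the monoidal case of Theorem~\ref{theo:no} unsurprising, and Pei \cite{Pei} gives a physical explanation of why skein dimensions do not behave as in a TQFT. The model for our inequality is the doubling of the rank of $\widehat{HF}$ under connected sum with $S^1\times S^2$ \cite{OS}. The last assertion of Theorem~\ref{theo:dichotomy} adapts the classical cut-and-paste characterization of $\chi$ and $\sigma$ \cite{KKNO}.

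The proof is elementary. Our tool is a set of four handle attachments in a solid torus, whose compositions form a matrix that is triangular modulo a nilpotent operator. The obstruction needs reducible manifolds, and it needs $A$ not to be a root of unity. We do not settle Question~\ref{q:functor} for irreducible manifolds alone, nor at roots of unity.

\section{The result}

\subsection{Skein modules}

\begin{defn}
Let $R$ be a commutative ring and $A\in R$ a unit. The \emph{skein module} $KM(M;R,A)$ of an oriented $3$-manifold $M$ is the free $R$-module on the isotopy classes of framed links in $M$, the empty one included, modulo the local relations
$$
L_\times=A\,L_0+A^{-1}L_\infty ,\qquad L\sqcup\bigcirc=(-A^2-A^{-2})\,L .
$$
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$, and $\bigcirc$ is a $0$-framed unknot in a ball. We put $K(M):=KM(M;\Q(A),A)$.
\end{defn}

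The definition commutes with extension of scalars. We need three known computations.

\begin{theo}[Hoste--Przytycki, Przytycki]\label{theo:known}
Let $\F$ be a field and let $A\in\F^\times$ not be a root of unity. Then:
\begin{enumerate}
\item $KM(S^3;\F,A)$ has dimension $1$, and $KM(L(p,q);\F,A)$ has dimension $\lfloor p/2\rfloor+1$ for $p\geq 2$;
\item $KM(S^1\times S^2;\F,A)$ has dimension $1$;
\item $KM(M\# N;\F,A)\cong KM(M;\F,A)\otimes KM(N;\F,A)$.
\end{enumerate}
In particular $KM(M_k;\F,A)\cong KM(M;\F,A)$ for all $M$ and $k$.
\begin{proof}
See \cite{HP1}, \cite{HP2} and \cite{Pr} respectively.
\end{proof}
\end{theo}

\subsection{Cobordisms}

\begin{defn}
The objects of $\Cob$ are the closed connected oriented smooth $3$-manifolds. A morphism $M\to M'$ is a compact connected oriented smooth $4$-manifold $W$ with an identification $\partial W\cong -M\sqcup M'$, up to diffeomorphisms that respect this identification. Composition is gluing.
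\end{defn}

Functors of quantum origin are often defined only up to scalars, and our inequality allows for this. For linear maps we write $f\doteq g$ if $f=\lambda g$ for some scalar $\lambda\neq0$.

\begin{defn}
A \emph{projective functor} assigns a vector space $F(M)$ to each object of $\Cob$ and a linear map $F(W)$ to each morphism, so that $F(\id)\doteq\id$ and $F(W'\circ W)\doteq F(W')F(W)$.
\end{defn}

Let $X$ and $Y$ be compact oriented $3$-manifolds with the same boundary. A \emph{local cobordism} $X\to Y$ is a cobordism that is a product along this boundary. If $X$ is embedded in $M$, a local cobordism extends by $(M\setminus X)\times I$ to a cobordism starting at $M$.

Let $V:=S^1\times D^2$. An oriented framed knot $L\subset M$ identifies a tubular neighborhood of $L$ with $V$. Thus each local cobordism $w:V\to V$ gives a morphism $w_L:M\to M$. All our knots will be oriented and framed.

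\begin{lem}\label{lem:commute}
The morphism $w_L$ depends only on $w$ and on the isotopy class of $L$. Any two morphisms $w_L$ and $w'_{L'}$ commute. If $L$ and $L'$ have disjoint neighborhoods, their composition is obtained by inserting $w$ and $w'$ simultaneously in $M\times I$.
\begin{proof}
An isotopy of the embedding of $V$ extends to an isotopy of $M$. So it changes $w_L$ by conjugation with the mapping cylinder of a diffeomorphism isotopic to the identity, and this cylinder is the identity morphism. Hence we may suppose that $L$ and $L'$ have disjoint neighborhoods. Both compositions are then obtained from $M\times I$ by inserting $w$ and $w'$ over these neighborhoods, and the heights of the insertions do not affect the result.
\end{proof}
\end{lem}

\subsection{Four cobordisms of the solid torus}

We use standard handle calculus, as in \cite[Chapters 4 and 5]{GoS}. Let $J\subset V$ be the core, with the product framing. Let $U$ be a small $0$-framed meridian of $J$. It bounds a disk that meets $J$ once and lies in a ball $B$ in the interior of $V$. Surgery on $U$ gives
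$$
V'\cong V\#(S^1\times S^2).
$$
The disk bounded by $U$ closes up to a sphere $\Sigma\subset V'$, which meets $J$ once.

\begin{defn}
We define four local cobordisms, each consisting of one handle:
\begin{itemize}
\item $u:V\to V'$ is the $1$-handle with belt sphere $\Sigma$, given by $U$ as a dotted circle;
\item $v:V\to V'$ is the $2$-handle attached along $U$;
\item $p:V'\to V$ is the $2$-handle attached along $J$;
\item $c:V'\to V$ is the $3$-handle attached along $\Sigma$.
\end{itemize}
The knot $J$ meets the belt sphere of $u$ once, so $p$ cancels $u$. The sphere $\Sigma$ meets the belt circle of $v$ once, so $c$ cancels $v$. We use these two cancellations to identify the outgoing boundaries of $p$ and $c$ with $V$. Naming the other two compositions $a$ and $b$, we have
\begin{equation}\label{eq:table}
p\circ u=\id ,\qquad p\circ v=a,\qquad c\circ u=b,\qquad c\circ v=\id .
\end{equation}
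\end{defn}

Note that $u$ and $v$ are products outside the ball $B$.

\begin{lem}\label{lem:factor}
Let $M'$ be obtained from $M$ by surgery on a framed link with components $L_1,\dots,L_n$. Then the morphism $a_{L_1}\circ\dots\circ a_{L_n}:M\to M$ factors through $M'$.
\begin{proof}
The local cobordism $a$ consists of two $2$-handles, attached along the disjoint framed knots $U$ and $J$ of $V$. So the composition consists of $2n$ handles of index $2$, attached along the knots $L_i$ and along one meridian of each. Attach first the handles along the $L_i$. The level reached at that point is $M'$.
\end{proof}
\end{lem}

\subsection{The inequality}

\begin{theo}\label{theo:inequality}
Let $F$ be a projective functor, and let $M$, $M'$ be objects of $\Cob$ such that $F(M)$ and $F(M')$ have finite dimension. For every $k\geq0$,
$$
\dim F(M_k)\;\geq\; 2^k\dim F(M)-(2^k-1)\dim F(M').
$$
\begin{proof}
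By the Lickorish--Wallace theorem, $M'$ is obtained by surgery on a framed link in $M$, with components $L_1,\dots,L_n$. Adding a $1$-framed unknot if necessary, we may take $n\geq1$. Put
$$
E:=F(M),\qquad P_i:=F(a_{L_i}),\qquad Q_i:=F(b_{L_i}).
$$
By Lemma~\ref{lem:commute}, these $2n$ endomorphisms of $E$ commute up to non-zero scalars.

\smallskip
\emph{Step 1: we split $E$.} Let $d:=\dim E$. The two summands of the Fitting decomposition $E=\ker P_1^d\oplus\operatorname{im}P_1^d$ are preserved by every map that commutes with $P_1$ up to a non-zero scalar. Call the first summand $E_1$, decompose the second one in the same way with respect to $P_2$, and continue. We obtain
$$
E=E_0\oplus E_1\oplus\dots\oplus E_n ,
$$
where each summand is preserved by all the $P_j$ and $Q_j$, the map $P_i$ is nilpotent on $E_i$, and all the $P_j$ are invertible on $E_0$. By Lemma~\ref{lem:factor} the product $P_1\cdots P_n$ factors through $F(M')$. It is injective on $E_0$, hence
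\begin{equation}\label{eq:E0}
\dim E_0\leq\dim F(M').
\end{equation}

\smallskip
\emph{Step 2: we construct cobordisms to and from $M_k$.} Fix $k$ disjoint copies $B_1,\dots,B_k$ of the ball $B$ in $M$, and realize $M_k$ by surgery on the copies of $U$ that they contain. For a subset $S\subset\{1,\dots,k\}$, let
$$
w_S:M\to M_k
$$
be the cobordism given by $v$ in $B_j$ for $j\in S$, and by $u$ in $B_j$ for $j\notin S$.

For each $i$, take $k$ parallel copies of $L_i$ and drag the $j$-th copy through $B_j$. This gives $k$ disjoint embeddings of $V$ in $M$, each isotopic to the neighborhood of $L_i$, such that the $j$-th one sends $B$ to $B_j$ by the fixed identification. For $T\subset\{1,\dots,k\}$, let
$$
z^i_T:M_k\to M
$$
be the cobordism given by $c$ in the $j$-th solid torus for $j\in T$, and by $p$ for $j\notin T$.

By \eqref{eq:table}, over the $j$-th solid torus the composition $z^i_T\circ w_S$ is $a$ if $j\in S\setminus T$, it is $b$ if $j\in T\setminus S$, and it is a product otherwise. Lemma~\ref{lem:commute} then gives
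\begin{equation}\label{eq:gram}
F(z^i_T)\,F(w_S)=\lambda^i_{S,T}\;P_i^{|S\setminus T|}\,Q_i^{|T\setminus S|},\qquad \lambda^i_{S,T}\neq0 .
\end{equation}

\smallskip
\emph{Step 3: we show that the images of the maps $F(w_S)$ are independent.} Let $E_+:=E_1\oplus\dots\oplus E_n$. Take $x_\varnothing\in E$, and take $x_S\in E_+$ for each $S\neq\varnothing$. We claim that
\begin{equation}\label{eq:relation}
\sum_S F(w_S)\,x_S=0
\end{equation}
forces all the $x_S$ to vanish.

Fix $i\geq1$, and let $y_S$ be the component of $x_S$ in $E_i$. Apply $F(z_T^i)$ to \eqref{eq:relation} and project to $E_i$. By \eqref{eq:gram}, for every $T$ we get
\begin{equation}\label{eq:row}
\sum_S\lambda^i_{S,T}\;P_i^{|S\setminus T|}\,Q_i^{|T\setminus S|}\,y_S=0 .
\end{equation}
The subspaces $G_r:=P_i^r(E_i)$ are preserved by $Q_i$, and they decrease to $0$ because $P_i$ is nilpotent on $E_i$. Suppose that some $y_S$ is non-zero. Let $r$ be the largest integer such that $G_r$ contains every $y_S$. Among the sets $T$ with $y_T\notin G_{r+1}$, choose one that is minimal for inclusion, and consider \eqref{eq:row} for this $T$.

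If $S\not\subset T$, the term of index $S$ contains a positive power of $P_i$, so it lies in $G_{r+1}$. If $S\subsetneq T$, then $y_S\in G_{r+1}$ by minimality, so the term again lies in $G_{r+1}$. The only term left is $\lambda^i_{T,T}\,y_T$. Hence $y_T\in G_{r+1}$, a contradiction.

This holds for every $i\geq1$, so $x_S=0$ for all $S\neq\varnothing$. Now \eqref{eq:relation} reads $F(w_\varnothing)x_\varnothing=0$. Since $F(z^1_\varnothing)F(w_\varnothing)\doteq\id$, we also have $x_\varnothing=0$, and the claim is proved.

\smallskip
By the claim,
$$
\dim F(M_k)\geq \dim E+(2^k-1)\dim E_+=2^k\dim E-(2^k-1)\dim E_0 ,
$$
and \eqref{eq:E0} concludes the proof.
\end{proof}
\end{theo}

Taking for $M'$ a manifold on which $\dim F$ is minimal gives the inequality of Theorem~\ref{theo:dichotomy}.

\subsection{Functors of constant dimension}

The next proposition completes the proof of Theorem~\ref{theo:dichotomy}.

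\begin{prop}\label{prop:constant}
Let $F$ be a functor on $\Cob$ whose values all have the same finite dimension. For every $M$ there is an automorphism $\gamma$ of $F(M)$ such that
$$
F(W_1)=F(W_0)\,\gamma^{(\chi(W_1)-\chi(W_0))/2}
$$
whenever $W_0,W_1:M\to M'$ have the same signature. Moreover $F(W)$ is invertible for every $W$.
\begin{proof}
Fix a ball in $M$, and use it to regard $u$ and $v$ as morphisms $M\to M_1$. Both have left inverses by \eqref{eq:table}. Since $\dim F(M)=\dim F(M_1)$, the maps $F(u)$ and $F(v)$ are invertible. Put $\gamma:=F(u)^{-1}F(v)$.

Let $W:M\to M'$ be a cobordism, and let $W'$ be obtained by surgery on a framed circle in the interior of $W$. Join the circle to the fixed ball by an arc. A regular neighborhood of the union of $M$, the arc and the circle is the boundary connected sum of $M\times I$ and $S^1\times B^3$, that is, the cobordism $u$. Its complement is a connected cobordism $W^\circ:M_1\to M'$. We identify the neighborhood of the circle with $S^1\times B^3$ by means of the framing. The surgery then replaces $S^1\times B^3$ with $B^2\times S^2$, which turns $u$ into $v$. Therefore $W=W^\circ\circ u$ and $W'=W^\circ\circ v$, and
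\begin{equation}\label{eq:surgery}
F(W')=F(W)\,\gamma ,\qquad \chi(W')=\chi(W)+2 .
\end{equation}

Now let $W_0$ and $W_1$ have the same signature. By Novikov additivity the closed manifold $W_0\cup-W_1$ has signature zero, so by Rokhlin's theorem it bounds a connected oriented $5$-manifold. View this as a cobordism from $W_0$ to $W_1$ that is a product along the boundary. As $W_0$ and $W_1$ are connected, it has a handle decomposition, ordered by index, with handles of index $1$, $2$, $3$ and $4$ only, and all its levels are connected.

A $2$-handle performs a surgery on a circle, and a $3$-handle is the inverse of such a surgery. A $1$-handle performs a connected sum with $S^1\times S^3$, which is undone by surgery on a circle, and a $4$-handle is a $1$-handle turned upside down. Hence $W_0$ and $W_1$ are joined by surgeries on circles and their inverses, and the formula follows from \eqref{eq:surgery}.

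Finally, let $\overline W:M'\to M$ be the mirror image of $W$. The composition $\overline W\circ W$ has signature zero, like $M\times I$, so $F(\overline W)F(W)$ is a power of $\gamma$. Thus $F(W)$ is injective, and it is invertible because the dimensions agree.
\end{proof}
\end{prop}

\subsection{Skein spaces}

We can now prove Theorem~\ref{theo:no}, in a slightly more general form.

\begin{theo}
Suppose that there is a ring homomorphism from $R$ to a field $\F$ under which $A$ does not become a root of unity. Then no functor from $\Cob$ to $R$-modules satisfies $F(M)\cong KM(M;R,A)$ for all $M$. If $R=\F$, no projective functor does.
\begin{proof}
Tensoring with $\F$, we may suppose that $R=\F$. By Theorem~\ref{theo:known}, the values of $F$ on $S^3$, on $\mathbb{RP}^3$ and on $\mathbb{RP}^3\#(S^1\times S^2)$ would have dimensions $1$, $2$ and $2$. Theorem~\ref{theo:inequality}, with $M=\mathbb{RP}^3$, $M'=S^3$ and $k=1$, says that the last dimension is at least $2\cdot2-1=3$.
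\end{proof}
\end{theo}

\begin{cor}\label{cor:approx}
Let $F$ be a functor from $\Cob$ to finite dimensional vector spaces over any field.
\begin{enumerate}
\item Suppose that $\dim F(M)\leq f(\dim K(M))$ for all $M$, where $f:\mathbb N\to\mathbb N$ is any function. Then $\dim F$ is constant, and $F$ sees only the Euler characteristic and the signature of a cobordism.
\item If each $F(M)$ is a subquotient of $K(M)$, then $F$ has constant dimension $0$ or $1$.
\item Suppose that $\dim F(M)\geq\dim K(M)$ for all $M$. Then for every large enough $p$, the lens space $M=L(p,1)$ satisfies $\dim F(M_k)\geq 2^k$ for all $k$, while $\dim K(M_k)$ does not depend on $k$.
\end{enumerate}
\begin{proof}
The space $K(M)$ has finite dimension \cite{GJS}, and $K(M_k)\cong K(M)$. So in (1) the sequence $\dim F(M_k)$ is bounded for each $M$. By Theorem~\ref{theo:dichotomy} this forces $\dim F(M)=m$, and Proposition~\ref{prop:constant} applies. Statement (2) follows from (1) and $\dim K(S^3)=1$. In (3) we have $\dim F(L(p,1))>m$ as soon as $\lfloor p/2\rfloor\geq m$, and we apply Theorem~\ref{theo:dichotomy} again.
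\end{proof}
\end{cor}

\begin{rem}
For the $3$-torus the gap is explicit. A functor that agrees with $K$ on $S^3$ and on $T^3$ has dimension at least $8\cdot2^k+1$ on $T^3\#k(S^1\times S^2)$. The skein space of this manifold has dimension $9$ for every $k$.
\end{rem}

\begin{rem}
The same obstruction applies to the generic skein space of any connected reductive group $G\neq1$. Here too $S^3$ and $S^1\times S^2$ have skein spaces of dimension one, and skein spaces are multiplicative under connected sum \cite{GJS}. The skein space of $\mathbb{RP}^3$ surjects onto its completion. By \cite[Theorem 5.4]{GS}, the dimension of this completion is the number of conjugacy classes of elements of order at most $2$ in $G$, which is at least two.
\end{rem}

\subsection{Sharpness}

The exponential rate in Theorem~\ref{theo:dichotomy} is attained by the $\Z_2$ gauge theory of Dijkgraaf and Witten \cite{DW}.

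\begin{prop}
There is a functor on $\Cob$ with $\dim F(M)=|H^1(M;\Z_2)|$. Hence in Theorem~\ref{theo:dichotomy} the factor $2^k$ cannot be replaced by $t^k$ for any $t>2$, nor by $C\cdot2^k$ for any $C>1$.
\begin{proof}
Let $F(M)$ be the $\Q$-vector space with basis $H^1(M;\Z_2)$. For $W:M\to M'$ and a basis element $x$, put
$$
F(W)\,x:=\sum_{\substack{y\in H^1(W;\Z_2)\\ y|_M=x}} y|_{M'} .
$$
When two cobordisms are glued along a connected manifold, the Mayer--Vietoris sequence identifies the classes on the union with the pairs of classes that agree on that manifold. So $F$ is a functor.

Here $m=1$. If $H^1(M;\Z_2)$ has dimension $h$, the two sides of the inequality are $2^{h+k}$ and $2^k(2^h-1)+1$. For $h\geq1$ both grow like $2^k$, and their ratio tends to $1$ as $h\to\infty$.
\end{proof}
\end{prop}

\begin{rem}
The proof of Theorem~\ref{theo:inequality} uses only cobordisms that are products outside some solid tori. It therefore also applies when the $3$-manifolds carry a base point and the cobordisms carry a path joining the base points, as in Heegaard Floer theory. There the rank doubles with each summand $S^1\times S^2$, as the theorem permits.
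\end{rem}

Two forms of Question~\ref{q:functor} are not reached by this argument. On irreducible manifolds the summands $S^1\times S^2$ are not available. At a root of unity the skein module of $S^1\times S^2$ has infinite dimension, so the inequality is not violated.

\begin{quest}
Is $K$ the restriction to objects of a functor on the full subcategory of $\Cob$ formed by the irreducible manifolds? Are the skein modules at a root of unity the values of a functor on $\Cob$?
\end{quest}

\end{document}
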